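# Generalized Multiple Access Channels with Confidential Messages via a Single Equivocation Bound

Claude

*Autonomous unpublished manuscript*

**Abstract**

Short proofs are given of the coding theorems of Liang and Poor for the discrete memoryless generalized multiple access channel (GMAC) with confidential messages. All achievability results are derived from one bound on the equivocation of a random codebook, obtained by a single use of Jensen's inequality. Applied at the destination, the bound gives reliability. Applied at a wire-tapper, it gives secrecy. For one confidential message set, the secrecy capacity region is recovered together with its cardinality bounds. The same argument shows that the outer bound of Liang and Poor is achievable, and hence determines the whole capacity-equivocation region. For two confidential message sets, their achievable region is recovered in full.

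# 1 Introduction

A code for confidential communication has two tasks. It must leave the intended receiver with almost no uncertainty about the message, and it must leave a wire-tapper with as much uncertainty as possible. Both tasks concern a conditional entropy, or *equivocation*, but they are usually analyzed by different methods.

The trade-off between rate and equivocation was found by Wyner [1] for degraded channels, and by Csiszár and Körner [2] for general broadcast channels. Liang and Poor [3] studied it for the GMAC, in which two users transmit to one destination and overhear each other. For one confidential message set, they determined the secrecy capacity region [3, Theorem 3] from inner and outer bounds that agree in part [3, Theorems 1 and 2]. Their achievability results rest on a coding theorem for two confidential message sets [3, Theorem 7]. Its proof uses a codebook of typical sequences, three decoders, nearly equal partitions, four entropy estimates, and several cases for the encoder.

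A later approach derives secrecy from channel resolvability [4, 5, 6]. It has been applied to broadcast channels [6, 7] and to multiple access channels with an external wire-tapper [8]. In this approach, an analysis of decoding errors is combined with a separate resolvability estimate. A very short proof of the latter, by Jensen's inequality, was given by Hou and Kramer [9]. Their work is the closest to ours in method.

In this paper, we use one estimate in place of these two. We apply Jensen's inequality to the equivocation of a superposition codebook, and obtain a bound in terms of $\varphi(t)=\log(1+2^t)$. For a small codebook the bound vanishes, which gives reliability. For a large codebook, the identity $\varphi(t)-t=\varphi(-t)$ turns the same bound into vanishing leakage. No typical sets, error events, or decoders at the wire-tappers are needed. Each user simply appends random bits to its message, so there are also no partitions to construct and no auxiliary rates to eliminate.

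We prove Theorems 3 and 7 of [3] in this way, and obtain Theorems 1, 2, 4 and 8 of [3] along with them. We do not repeat the binary and Gaussian evaluations. The proof also shows that the outer bound in [3, Theorem 2] is tight for every channel, which to our knowledge has not been stated before. Beyond the basic properties of entropy, we use only the inequalities of Jensen and Fano, and the fact that a linear program over a polytope has an optimal vertex.

Several ingredients are borrowed. The Jensen step is that of [9], and it was applied to posterior probabilities in network problems in [10]. The exponential moment estimate is of the kind used in [11]. The chain rule for the leakage is Wyner's [1], and the bound on error probability by equivocation is Rényi's (see [12]). Channel prefixing and rate splitting come from [2], and were combined with superposition for a related channel in [13]. The converse uses the auxiliary variables of [2, 3], with the sum identity of [2] replaced by a telescoping sum as in [14].

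Logarithms are binary, $[x]_+=\max\{x,0\}$, and $x_i^j=(x_i,\ldots,x_j)$, with the subscript omitted when $i=1$.

Section 2 fixes the model, and Section 3 proves the equivocation bound. Sections 4 and 5 treat one and two confidential message sets, respectively, and can be read independently. Section 6 concludes the paper.

# 2 Channel Model

**Definition 1.** *A GMAC is a memoryless channel $p(y,y_1,y_2|x_1,x_2)$ on finite alphabets. User $j\in\{1,2\}$ sends $X_j$ and observes $Y_j$. The destination observes $Y$.*

**Definition 2.** *A code of length $n$ has independent uniform messages $W_0,W_1,W_2$. User $j$ produces $X_j^n$ from $(W_0,W_j)$ and private randomness, without using its channel outputs. The destination estimates all three messages from $Y^n$.*

A nonnegative tuple $(R_0,R_1,R_2,R_{1,e},R_{2,e})$ is *achievable* if some sequence of codes has vanishing average error probability, has $\frac1nH(W_j)\to R_j$ for $j=0,1,2$, and satisfies

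$$
\begin{aligned}
\liminf_{n\to\infty} \tfrac1n H(W_1|Y_2^n,X_2^n,W_0,W_2)&\ge R_{1,e},\\
\liminf_{n\to\infty} \tfrac1n H(W_2|Y_1^n,X_1^n,W_0,W_1)&\ge R_{2,e}.
\end{aligned}
$$

The closure $\mathscr C$ of the set of such tuples is the *capacity-equivocation region*. It is convex, because equivocations add when two codes are used independently on consecutive blocks.

When $W_2$ is absent, we write $R_e$ for $R_{1,e}$, and $\mathscr C^I$ for the region of triples $(R_0,R_1,R_e)$. The *secrecy capacity region* is then $\{(R_0,R_1):(R_0,R_1,R_1)\in\mathscr C^I\}$.

# 3 Equivocation of a Random Codebook

In this section, we first bound the equivocation of a random codebook. We then read the bound at low and at high rates.

Fix a distribution $p(a,z)$ on finite alphabets, and functions $G_t=g_t(A)$ for $t=1,\ldots,r$. In a superposition codebook, two codewords share some layers and are otherwise independent. The functions $G_t$ list the parts that may be shared.

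**Definition 3.** *A random codebook $\mathbb C=(A^n(m))_m$ has* profile *$(G_1,k_1),\ldots,(G_r,k_r)$ if each codeword is i.i.d. according to $p(a)$ and, for each $m$, the other indices can be divided into $r$ classes such that:*

- *class $t$ has fewer than $2^{k_t}$ members, and so is empty if $k_t=0$;*
- *for $m'$ in class $t$, the distribution of $A^n(m')$ given $A^n(m)=a^n$ is $\prod_i p(a_i'|g_t(a_i))$.*

Let $M$ be a uniform index independent of $\mathbb C$. Let $Z^n$ be the output of the memoryless channel $p(z|a)$ with input $A^n=A^n(M)$. Averaged over the codebook, $(A^n,Z^n)$ is i.i.d. Hence

$$
\imath_t=\log\frac{p(Z^n|A^n)}{p(Z^n|G_t^n)}
$$

is a sum of $n$ i.i.d. terms, each of mean $I(A;Z|G_t)$. Recall that $\varphi(t)=\log(1+2^t)$.

**Lemma 1.**
$$
H(M|Z^n,\mathbb C)\le\sum_{t:\,k_t>0}\mathrm E\,\varphi(k_t-\imath_t).
$$

*Proof.* If $m'$ is in class $t$ relative to $M$, then the mean of $p(Z^n|A^n(m'))$ given $(M,A^n,Z^n)$ is $p(Z^n|G_t^n)$. Therefore

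$$
H(M|Z^n,\mathbb C)\overset{(a)}{=}\mathrm E\log\Bigg(1+\sum_{m'\ne M}\frac{p(Z^n|A^n(m'))}{p(Z^n|A^n)}\Bigg)
\overset{(b)}{\le}\mathrm E\log\Bigg(1+\sum_{t:\,k_t>0}2^{k_t-\imath_t}\Bigg),
$$

where $(a)$ is Bayes' rule, and $(b)$ is Jensen's inequality given $(M,A^n,Z^n)$. The lemma follows from $1+\sum_t x_t\le\prod_t(1+x_t)$ for $x_t\ge0$. □

**Lemma 2.** *Fix $\epsilon>0$ and let $n\to\infty$.*

1. *(Reliability) If $k_t\le n[I(A;Z|G_t)-\epsilon]_+$ for all $t$, then $H(M|Z^n,\mathbb C)\to0$.*
2. *(Secrecy) Suppose that there is only one class, with shared part $G$. If $M=(S,K)$ is a uniform bit string in which $K$ has length $k\ge n(I(A;Z|G)+\epsilon)-1$, then $I(S;Z^n|\mathbb C)\to0$.*

*Proof.* If $\theta_1,\theta_2,\ldots$ are i.i.d., take finitely many values, and have negative mean, then

$$
\mathrm E\,\varphi(1+\theta_1+\cdots+\theta_n)\to0. \tag{1}
$$

Indeed, $\mathrm E\,2^{s\theta_1}<1$ for a small $s\in(0,1]$, and $(1+x)^s\le1+x^s$ gives $\varphi(t)\le 2^{st}/(s\ln2)$. Since $\varphi$ is increasing, part 1 follows from Lemma 1 and (1).

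In part 2, all codewords share $G^n$, which is therefore a function of $\mathbb C$. Thus

$$
I(S,K;Z^n|\mathbb C)\le H(Z^n|G^n)-H(Z^n|A^n)=\mathrm E\,\imath .
$$

The codewords with a given value of $S$ have profile $(G,k)$. Hence

$$
\begin{aligned}
I(S;Z^n|\mathbb C)&=I(S,K;Z^n|\mathbb C)-k+H(K|S,Z^n,\mathbb C)\\
&\overset{(a)}{\le}\mathrm E\,[\,\imath-k+\varphi(k-\imath)\,]\overset{(b)}{=}\mathrm E\,\varphi(\imath-k),
\end{aligned} \tag{2}
$$

where $(a)$ uses Lemma 1, and $(b)$ uses $\varphi(t)-t=\varphi(-t)$. The last term vanishes by (1). □

**Remark 1.** *The right side of (2) is the resolvability bound of [9]. Here it follows from the bound that already gave reliability.*

Vanishing equivocation is enough for decoding. If $\pi$ is the posterior probability of the transmitted index, then the maximum a posteriori decoder has

$$
P_e\le \mathrm E[1-\pi]\le\mathrm E[-\log\pi]=H(M|Z^n,\mathbb C). \tag{3}
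$$

The same inequality holds for each fixed codebook.

To convert rates into numbers of bits, we write $\langle R\rangle=\lfloor n[R-\epsilon]_+\rfloor$. For nonnegative $r_j$ and $L$, the definition gives

$$
\sum_j\langle r_j\rangle\le n\Big[\sum_j r_j-\epsilon\Big]_+, \tag{4}
$$

$$
\langle R'\rangle-\langle R-\epsilon\rangle\ge n(L+\epsilon)-1\qquad\text{if } R'\ge R+L\text{ and }\langle R-\epsilon\rangle>0. \tag{5}
$$

These supply the hypotheses of the two parts of Lemma 2.

# 4 GMAC with One Confidential Message Set

In this section, we first state the capacity-equivocation region and deduce the secrecy capacity region. We then give the proofs, and finally specialize to degraded channels.

## 4.1 Main Results

We call a distribution on finite alphabets *admissible* if it has the form

$$
p(q,x_2)\,p(v|q)\,p(u|q)\,p(x_1|u)\,p(y,y_2|x_1,x_2).
$$

For such a distribution, we define

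$$
\begin{aligned}
I_0&=I(U,X_2,Q;Y), & I_V&=I(U;Y|X_2,V),\\
I_Q&=I(U;Y|X_2,Q), & L&=I(U;Y_2|X_2,Q).
\end{aligned}
$$

Put $A=(V,X_2,Q,U)$. The Markov chains $(V,Q)\to(U,X_2)\to(Y,Y_2)$ and $V\to Q\to(U,X_2,Y,Y_2)$ give

$$
\begin{aligned}
I_0&=I(A;Y), & I_V&=I(A;Y|V,X_2),\\
I_Q&=I(A;Y|V,X_2,Q), & L&=I(A;Y_2|V,X_2,Q).
\end{aligned} \tag{6}
$$

In particular, $I_Q\le I_V$ and $I_0-I_V=I(V,X_2;Y)$.

**Theorem 1.** *The region $\mathscr C^I$ consists of the nonnegative triples that satisfy*

$$
\begin{gathered}
R_e\le R_1,\qquad R_1\le I_V,\qquad R_0+R_1\le I_0,\\
R_e\le I_Q-L,\qquad R_0+R_e\le I_0-L
\end{gathered} \tag{7}
$$

*for some admissible distribution.*

This region is the outer bound of [3, Theorem 2]. Achievability is proved in Section 4.2, and the converse in Section 4.3. The next lemma, proved in Section 4.4, bounds the alphabets. Let $d=|\mathcal X_1||\mathcal X_2|$.

**Lemma 3.** *Every admissible distribution can be replaced by one with the same $I_0,I_V,I_Q$, with no larger $L$ or $|\mathcal V|$, and with*

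$$
|\mathcal V|\le d+3,\qquad|\mathcal Q|\le(d+2)|\mathcal V|,\qquad|\mathcal U|\le(|\mathcal X_1|+1)|\mathcal Q|.
$$

**Corollary 1** ([3, Theorem 3])**.** *The secrecy capacity region consists of the nonnegative pairs that satisfy*

$$
\begin{aligned}
R_1&\le I(U;Y|X_2,Q)-I(U;Y_2|X_2,Q),\\
R_0+R_1&\le I(U,X_2,Q;Y)-I(U;Y_2|X_2,Q)
\end{aligned} \tag{8}
$$

*for some $p(q,x_2)p(u|q)p(x_1|u)$ with $|\mathcal Q|\le d+3$ and $|\mathcal U|\le d^2+4d+3$. Thus the secrecy capacity at a feasible common rate $R_0$ is the maximum of $\min\{I_Q-L,\ I_0-L-R_0\}$ over these distributions.*

*Proof.* Set $R_e=R_1$ in (7). The last two bounds become (8), and they imply the others because $L\ge0$ and $I_Q\le I_V$. They do not involve $V$, so we may take $V$ constant. Lemma 3 then gives $|\mathcal Q|\le d+2$ and $|\mathcal U|\le(d+1)(d+2)$. □

**Remark 2.** *The inner bound in [3, Theorem 1] is the convex hull of the nonnegative triples with*

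$$
R_e\le R_1\le\min\{I_Q,I_0-R_0\},\qquad R_e\le[\min\{I_Q,I_0-R_0\}-L]_+ .
$$

*If $R_e>0$, such a triple satisfies (7) with $V=Q$. If $R_e=0$, it satisfies (7) with $(Q,(Q,U),U)$ in place of $(V,Q,U)$. The cardinality bounds again follow from Lemma 3 with $V$ constant.*

## 4.2 Proof of the Achievability for Theorem 1

Fix an admissible distribution, a triple satisfying (7), and $\epsilon>0$. Put $\beta=R_e+L$ and $\alpha=\max\{R_1,\beta\}$. Then (7) and $I_Q\le I_V$ give

$$
R_0+\alpha\le I_0,\qquad \alpha\le I_V,\qquad \beta\le I_Q. \tag{9}
$$

**Step 1: Encoding**

The messages $W_0$ and $W_1$ have $\langle R_0\rangle$ and $\langle R_1\rangle$ bits. User 1 appends fair random bits to $W_1$ to obtain a string of length $\langle \alpha\rangle$. Write this string as $(M,N)$, where $M$ is its first $\langle \beta\rangle$ bits. Let $S$ be its first $\langle R_e-\epsilon\rangle$ bits, so that $S$ is a prefix of both $W_1$ and $M$.

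Generate a superposition codebook with the three layers

$$
(V^n,X_2^n)(w_0),\qquad Q^n(w_0,\nu),\qquad U^n(w_0,\nu,m),
$$

where $\nu$ ranges over the values of $N$. The letters are drawn from $p(v,x_2)$, $p(q|v,x_2)$ and $p(u|q)$, respectively, and are independent given the earlier layers. User 2 sends $X_2^n(W_0)$. User 1 passes $U^n(W_0,N,M)$ through the memoryless channel $p(x_1|u)$ and sends the result.

**Step 2: Equivocation Computation**

Classify the other indices by the first coordinate in which they differ from $(w_0,\nu,m)$. The codebook of sequences $A^n$ then has profile

$$
\big(\text{constant},\langle R_0\rangle+\langle \alpha\rangle\big),\qquad\big((V,X_2),\langle \alpha\rangle\big),\qquad\big((V,X_2,Q),\langle \beta\rangle\big).
$$

By (4), (6) and (9), part 1 of Lemma 2 applies with $Z=Y$.

Once $(w_0,\nu)$ is fixed, only the last class remains. By (5) and (6), part 2 applies to this subcodebook with $Z=Y_2$, unless $S$ is empty, in which case it leaks nothing. The bound (2) is the same for all $(w_0,\nu)$. Hence

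$$
H(W_0,N,M|Y^n,\mathbb C)+I(S;Y_2^n|W_0,N,\mathbb C)\to0.
$$

For each $n$, fix a codebook for which this sum is at most its average. The error probability vanishes by (3). Since $X_2^n$ is a function of $W_0$,

$$
H(W_1|Y_2^n,X_2^n,W_0)\ge H(S|Y_2^n,W_0,N)=\langle R_e-\epsilon\rangle-o(1).
$$

Letting $\epsilon\to0$ shows that $(R_0,R_1,R_e)\in\mathscr C^I$. □

**Remark 3.** *The leakage about $S$ vanishes without division by $n$. Taking $S$ as the message shows that Corollary 1 also holds under strong secrecy.*

## 4.3 Proof of the Converse for Theorem 1

Take a sequence of codes that achieves $(R_0,R_1,R_e)$. Clearly $R_e\le R_1$. The variable $D=(W_0,X_2^n)$ is independent of $W_1$. Define

$$
V_i=(D,Y^{i-1}),\qquad Q_i=(V_i,Y_{2,i+1}^n),\qquad U_i=(Q_i,W_1).
$$

Let $J$ be uniform on $\{1,\ldots,n\}$ and independent of everything else. Put $V=(J,V_J)$, $Q=(J,Q_J)$ and $U=(J,U_J)$, and let $X_1,X_2,Y,Y_2$ be the channel symbols at time $J$. Then $(V,X_2)$ is a function of $Q$, and $Q$ is a function of $U$. Since the channel is memoryless and is used without feedback, $U\to(X_1,X_2)\to(Y,Y_2)$ is a Markov chain. The distribution is therefore admissible.

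Fano's inequality gives $H(W_0,W_1|Y^n)=o(n)$, and so

$$
\begin{aligned}
nR_0-o(n)&\le I(W_0;Y^n)\le\sum_iI(V_i;Y_i)\le nI(V;Y)=n(I_0-I_V),\\
nR_1-o(n)&\le I(W_1;Y^n|D)=\sum_iI(W_1;Y_i|V_i)\le nI_V,\\
nR_e-o(n)&\le H(W_1|D,Y_2^n)-H(W_1|D,Y^n)\\
&\overset{(a)}{=}\sum_i\big[H(W_1|Q_i,Y_{2,i})-H(W_1|Q_i,Y_i)\big]=n(I_Q-L).
\end{aligned}
$$

The sum in $(a)$ telescopes, because $(Q_i,Y_i)$ and $(Q_{i+1},Y_{2,i+1})$ list the same variables.

By Lemma 3, we may confine the distributions to a fixed compact set, on which $I_0,I_V,I_Q,L$ are continuous. Passing to a subsequence, we find that every achievable triple, and every limit of such triples, satisfies

$$
R_0\le I_0-I_V,\qquad R_1\le I_V,\qquad R_e\le I_Q-L \tag{10}
$$

for some admissible distribution. Adding the first bound to each of the others, and using $I_Q\le I_V$, gives (7). □

## 4.4 Proof of Lemma 3

Consider a nonempty polytope defined by nonnegativity and $c$ linear equations. An affine function attains its minimum on it at a vertex, and a vertex has at most $c$ nonzero coordinates.

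Write the input distribution as $p(v)p(q|v)p(x_2|q)p(u|q)p(x_1|u)$. With $h_T=H(Y|X_2,T)$ for $T\in\{U,Q,V\}$, we have

$$
\begin{gathered}
I_0=H(Y)-h_U,\qquad I_V=h_V-h_U,\qquad I_Q=h_Q-h_U,\\
L=H(Y_2|X_2,Q)-H(Y_2|X_2,U).
\end{gathered}
$$

We minimize $L$ over each of the following probability vectors in turn, leaving the other factors unchanged.

| Vector varied | Quantities held fixed | Number of equations |
|---|---|---|
| $p(u\mid q)$, for each $q$ | $p(x_1\mid q),\ h_U$ | $\lvert\mathcal X_1\rvert+1$ |
| $p(q\mid v)$, for each $v$ | $p(x_1,x_2\mid v),\ h_U,\ h_Q$ | $d+2$ |
| $p(v)$ | $p(x_1,x_2),\ h_U,\ h_Q,\ h_V$ | $d+3$ |

In each row, the constraints are linear and include normalization, and $L$ is affine on the resulting polytope. The constraints also preserve all of $H(Y),h_V,h_Q,h_U$. Choosing a minimizing vertex each time, and discarding letters of probability zero, proves the lemma. □

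## 4.5 Degraded Channels

The channel is *degraded* if $p(y_2|x_1,x_2)=\sum_yp(y|x_1,x_2)p(y_2|y,x_2)$ for some $p(y_2|y,x_2)$.

**Corollary 2** ([3, Theorem 4])**.** *For a degraded channel, one may take $U=X_1$, $V=Q$ and $|\mathcal Q|\le d+1$ in Theorem 1.*

*Proof.* The quantities in (6) depend only on the two marginal channels, so we may assume that $Y_2$ is generated from $(Y,X_2)$. Then

$$
\begin{aligned}
I_Q-L&=H(Y|Y_2,X_2,Q)-H(Y|Y_2,X_2,Q,U)\\
&\le H(Y|Y_2,X_2,V)-H(Y|Y_2,X_2,X_1).
\end{aligned}
$$

Replace both $V$ and $Q$ by $(V,X_2)$, and replace $U$ by $X_1$. By the last display, $I_Q-L$ does not decrease. Nor does $I_V$, while $I_0-I_V=I(V,X_2;Y)$ is unchanged. Thus (10) still holds, and so does (7). Finally, minimize $L$ over $p(q)$ with $p(x_1,x_2)$ and $I_Q$ fixed. As in Section 4.4, at most $d+1$ values of $Q$ remain. □

# 5 GMAC with Two Confidential Message Sets

In this section, each user protects a message from the other. As in [3], the letter $V$ now denotes the auxiliary input of user 2.

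## 5.1 Main Results

**Theorem 2** ([3, Theorem 7])**.** *Fix $p(q)p(u|q)p(x_1|u)p(v|q)p(x_2|v)$, and put*

$$
L_1=I(U;Y_2|X_2,V,Q),\qquad L_2=I(V;Y_1|X_1,U,Q).
$$

*Let $R_0,R_1',R_2'\ge0$ satisfy*

$$
\begin{aligned}
R_1'&\le I(U;Y|V,Q), & R_1'+R_2'&\le I(U,V;Y|Q),\\
R_2'&\le I(V;Y|U,Q), & R_0+R_1'+R_2'&\le I(U,V,Q;Y).
\end{aligned} \tag{11}
$$

*Then $\mathscr C$ contains every tuple $(R_0,R_1,R_2,R_{1,e},R_{2,e})$ with*

$$
0\le R_{j,e}\le R_j\le R_j',\qquad R_{j,e}\le[R_j'-L_j]_+,\qquad j=1,2. \tag{12}
$$

*It also contains the convex hull of all tuples obtained in this way.*

**Remark 4.** *The least $R_j'$ allowed by (12) is $R_j$ if $R_{j,e}=0$, and is $\max\{R_j,R_{j,e}+L_j\}$ otherwise. Substituting these values into (11) and expanding the maxima gives the explicit description in [3, Theorem 8]. Its three sets correspond to both equivocation rates being positive, to $R_{2,e}=0$, and to $R_{1,e}=0$.*

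## 5.2 Proof of Theorem 2

**Step 1: Encoding**

Fix $\epsilon>0$, and let $W_j$ have $\langle R_j\rangle$ bits for $j=0,1,2$. User $j$ appends fair random bits to $W_j$ to obtain a string $M_j$ of length $\langle R_j'\rangle$. Let $S_j$ be the first $\langle R_{j,e}-\epsilon\rangle$ bits of $W_j$.

Draw the sequences $Q^n(w_0)$ i.i.d. from $p(q)$. Given these, draw $U^n(w_0,m_1)$ and $V^n(w_0,m_2)$ independently, letter by letter, from $p(u|q)$ and $p(v|q)$. User 1 sends $U^n(W_0,M_1)$ through $p(x_1|u)$, and user 2 sends $V^n(W_0,M_2)$ through $p(x_2|v)$.

**Step 2: Equivocation Computation**

With $A=(Q,U,V)$, the codebook has the following profile.

| Indices that differ | $G_t$ | $k_t$ |
|---|---|---|
| $m_1$ only | $(Q,V)$ | $\langle R_1'\rangle$ |
| $m_2$ only | $(Q,U)$ | $\langle R_2'\rangle$ |
| $m_1$ and $m_2$, but not $w_0$ | $Q$ | $\langle R_1'\rangle+\langle R_2'\rangle$ |
| $w_0$, and possibly others | constant | $\langle R_0\rangle+\langle R_1'\rangle+\langle R_2'\rangle$ |

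By (4) and (11), part 1 of Lemma 2 gives

$$
H(W_0,M_1,M_2|Y^n,\mathbb C)\to0. \tag{13}
$$

Once $(w_0,m_2)$ is fixed, only the first class remains. Take $Z=(X_2,Y_2)$. Then $I(A;Z|Q,V)=L_1$, because $I(U;X_2|Q,V)=0$. If $S_1$ is nonempty, then $R_{1,e}>0$, and (12) gives $R_1'\ge R_{1,e}+L_1$. By (5) and part 2 of Lemma 2,

$$
I(S_1;X_2^n,Y_2^n|W_0,M_2,\mathbb C)\to0. \tag{14}
$$

This is trivial if $S_1$ is empty. Exchanging the users gives

$$
I(S_2;X_1^n,Y_1^n|W_0,M_1,\mathbb C)\to0. \tag{15}
$$

For each $n$, fix a codebook for which the sum of the quantities in (13)–(15) is at most its average. The error probability vanishes by (3). Moreover,

$$
H(W_1|Y_2^n,X_2^n,W_0,W_2)\ge H(S_1|Y_2^n,X_2^n,W_0,M_2)=\langle R_{1,e}-\epsilon\rangle-o(1),
$$

and likewise for $W_2$. Letting $\epsilon\to0$ places the tuple in $\mathscr C$. The last claim holds because $\mathscr C$ is convex. □

# 6 Conclusions

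We have derived reliability and secrecy for the GMAC from one bound on the equivocation of a random codebook. Given that bound, each coding theorem reduces to listing the layers that two codewords can share. This recovers the secrecy capacity region and the two-message achievable region of Liang and Poor, and shows that their outer bound for one confidential message set is exact. For two confidential message sets, our result is an inner bound, as it is in [3].
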